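\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\invcov}{\mathrm{invcov}}
\newcommand{\fcov}{\mathrm{fcov}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Randomly Compressed Covariance Estimates: An Exact Formula for Real Data and a Sharp Comparison with Diagonal Loading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singular covariance estimate $K$ can be repaired by compressing it to a random subspace of dimension $L$, inverting it there, and averaging over the subspace. Marzetta, Tucci and Simon introduced this estimate, $\invcov_L(K)$. Their main theorem evaluates the mean trace of a function of the compressed matrix for complex data. We prove an exact formula that also covers real data. It gives the whole matrix average, for every bounded Borel function, every $L$ and every spectrum, and the number of integrations does not grow with the dimensions. We then prove that $\invcov_L(K)$ always lies, in the positive semidefinite order, between the inverses of two diagonal loadings of $K$. Their degrees of freedom are $L\pm1$ for real data and $L\pm\frac12$ for complex data. No assumption is made on the spectrum, and the real constant is optimal. Earlier comparisons were asymptotic or restricted the spectrum or the range of $L$. We give applications to Gaussian sketching, to the mean resolvent of a sample covariance matrix, and to Lyapunov exponents.
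\end{abstract}

\section{Introduction}

When there are fewer observations than variables, the sample covariance matrix $K$ has no inverse. The usual remedy is diagonal loading, in which $K$ is replaced by $K+\tau I$. Marzetta, Tucci and Simon \cite{MTS} proposed instead to invert $K$ on random subspaces of a fixed dimension $L$ and to average the results. The same average has since become a basic object in randomized linear algebra, where it controls iterative solvers and low--rank approximation \cite{GR,DLLM,DR,LeJ}.

Theorem 1 of \cite{MTS} writes the mean trace of a continuous function of the compressed matrix as a sum of ratios of determinants. The proof expands power sums in Schur polynomials and is specific to complex data. For real data, which is the common case in statistics, zonal polynomials take their place and the argument gives no determinantal formula. Even for complex data, the determinants do not show how far the new estimate is from diagonal loading. Only an asymptotic answer to that question is given in \cite{MTS}.

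We address both points. Theorem \ref{thm:exact} is an exact formula over the real and the complex numbers. Theorem \ref{thm:main} shows that, for every $K$ and every $L$, the estimate agrees with diagonal loading up to one degree of freedom. The two proofs are independent and elementary.

Throughout, $\beta=1$ refers to real matrices and $\beta=2$ to complex matrices, and ``unitary'' means orthogonal when $\beta=1$. We write $A^*$ for the conjugate transpose, $\Tr$ for the non--normalized trace, and $A\preceq B$ when $B-A$ is positive semidefinite. We put $\ii=\sqrt{-1}$ and $x_+=\max(x,0)$.

\section{The Estimates and the Main Results}

\subsection{The ensemble}

Let $1\le L\le M$, and let $\Phi$ be a Haar distributed $M\times L$ matrix with $\Phi^*\Phi=I_L$. For a self--adjoint $M\times M$ matrix $K$ put
\[
\fcov_L(K)=\E\big[\Phi f(\Phi^*K\Phi)\Phi^*\big].
\]
Its trace is $\E\,\Tr f(\Phi^*K\Phi)$, the quantity in Theorem 1 of \cite{MTS}. If $K\succeq0$ has rank $N\geq L$, the choice $f(x)=1/x$ defines $\invcov_L(K)$.

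These averages have the same eigenvectors as $K$ (Section \ref{sec:basic}), so we take $K=D=\diag(d_1,\dots,d_M)$. We write $\lambda_k\in(0,\infty]$ for the $k$th diagonal entry of $\invcov_L(D)$. When $d_k=0$, this is the number called $\mu$ in \cite{MTS}.

\subsection{Exact formula}

In Section \ref{sec:exact} we define explicit functions $\Lambda_k$. They are built from elementary symmetric polynomials and from single ($\beta=2$) or double ($\beta=1$) integrals. We prove that $\lambda_k=\Lambda_k(d_1,\dots,d_M)$. The same functions, evaluated on the imaginary axis, give $\fcov_L(D)$ for every $f$.

\subsection{Comparison with diagonal loading}

For $D\succeq0$ of rank $N$, the number of degrees of freedom of the loading $D+\tau I$ is
\[
n(\tau)=\sum_{j=1}^M\frac{d_j}{d_j+\tau},\qquad \tau>0 .
\]
It decreases strictly from $N$ to $0$. Let $\tau(\ell)$ be the inverse function for $0<\ell<N$. Put $\tau(\ell)=0$ for $\ell\ge N$ and $\tau(\ell)=\infty$ for $\ell\le0$. Theorem \ref{thm:main} in Section \ref{sec:bounds} states that
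\begin{equation}\label{eq:sandwich}
\big(K+\tau(L-\tfrac1\beta)I\big)^{-1}\ \preceq\ \invcov_L(K)\ \preceq\ \big(K+\tau(L+\tfrac1\beta)I\big)^{-1}.
\end{equation}
This is read eigenvalue by eigenvalue, with $1/0=\infty$ and $1/\infty=0$. For example, the asymptotic equation for $\mu$ in \cite{MTS} is $n(1/\mu)\approx L$. By (\ref{eq:sandwich}), for complex data with $L<N$ its error is at most $1/2$ in every dimension.

\section{Applications}

We first derive some consequences of the two theorems. Let $X$ be an $M\times L$ matrix of independent standard Gaussians, real or circularly symmetric complex, with $\E|X_{ij}|^2=1$. Let
\[
P=D^{1/2}X(X^*DX)^{-1}X^*D^{1/2}
\]
be the orthogonal projection onto the range of $D^{1/2}X$. By Section \ref{sec:basic}, $\E P$ is diagonal with entries $p_k=d_k\lambda_k$. We define the \emph{effective loading} $\tau_k$ by $\lambda_k=1/(d_k+\tau_k)$.

\subsection{Gaussian sketching}

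\begin{cor}\label{cor:rel}
Let $L<N$, $\tau=\tau(L)$ and $V=\sum_j d_j\tau/(d_j+\tau)^2$. If $\theta=1-1/(\beta V)$ is positive, then
\[
\theta\,(D+\tau I)^{-1}\preceq\invcov_L(D)\preceq\theta^{-1}(D+\tau I)^{-1}.
\]
The same bounds hold for $I-\E P$, with $\tau(D+\tau I)^{-1}$ in place of $(D+\tau I)^{-1}$.
\end{cor}

\begin{IEEEproof}
Comparing term by term, both $n(\theta\tau)-n(\tau)$ and $n(\tau)-n(\tau/\theta)$ are at least $(1-\theta)V=1/\beta$. Hence (\ref{eq:sandwich}) gives $\theta\tau\le\tau_k\le\tau/\theta$. Now use $\lambda_k=1/(d_k+\tau_k)$ and $1-p_k=\tau_k/(d_k+\tau_k)$.
\end{IEEEproof}

Let $\varrho=\Tr D/d_{\max}$ be the stable rank. Since $L\ge\Tr D/(d_{\max}+\tau)$, each $d_j/(d_j+\tau)$ is at most $L/\varrho$. Thus $V\ge L(1-L/\varrho)$. For a fixed ratio $\varrho/L>1$, Derezi\'nski, Liang, Liao and Mahoney \cite[Theorem 1]{DLLM} approximate $I-\E P$ with relative error $O(\varrho^{-1/2})$. For Gaussian sketches, Corollary \ref{cor:rel} improves this to $O(\varrho^{-1})$. The bound (\ref{eq:sandwich}) needs no condition on $\varrho$ at all.

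The smallest eigenvalue of $\E P$ is the convergence rate of the sketch--and--project solver \cite{GR,DR}. The number $\mathcal E_L=\E\,\Tr\, D(I-P)$ is the mean squared Frobenius error of the randomized singular value decomposition.

\begin{cor}\label{cor:rate}
Let $\beta=1$, let $D$ be positive definite and let $L<M$. Then $\mathcal E_L\ge L\,\tau(L)$, and $\mathcal E_L\le(L-1)\,\tau(L-1)$ if $L\geq2$. Moreover,
\begin{equation}\label{eq:rate}
\min_k p_k\ \ge\ \frac{d_{\min}}{d_{\min}+\tau(L)}\ \ge\ \Big(1-\frac LM\Big)\frac{L\,d_{\min}}{\mathcal E_L},
\end{equation}
with equality throughout for $D=I$.
\end{cor}

\begin{IEEEproof}
We have $\sum_kd_k\tau/(d_k+\tau)=\tau\, n(\tau)$, so the upper bound on $\mathcal E_L$ follows from (\ref{eq:sandwich}).

Put $\bar p_k=d_k/(d_k+\tau(L))$. The differences $p_k-\bar p_k$ sum to zero. By the last assertion of Theorem \ref{thm:main}, as $d_k$ increases they are first nonnegative and then nonpositive. Therefore $\sum_k d_k(p_k-\bar p_k)\le0$, which is the lower bound on $\mathcal E_L$. Also $p_k\ge\bar p_k$ when $d_k=d_{\min}$.

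The entry $P_{kk}$ is nonincreasing in each $d_j$ with $j\neq k$. Being homogeneous of degree zero, it is nondecreasing in $d_k$. Exchanging $d_j$ and $d_k$ shows that the $p_k$ are ordered like the $d_k$. This gives the first inequality in (\ref{eq:rate}). The second follows from $\tau(L)\le\mathcal E_L/L$ and $\mathcal E_L\ge(M-L)d_{\min}$.
\end{IEEEproof}

Derezi\'nski and Rebrova \cite[Theorem 3.1]{DR} proved the lower bound $(1-\epsilon)Ld_{\min}/\mathcal E_{L-1}$ with $\epsilon=(4L+8\log 3M)/M$. Since $\mathcal E_L\le\mathcal E_{L-1}$, the bound (\ref{eq:rate}) is stronger, and it is positive for every $L<M$.

\subsection{The mean resolvent of a sample covariance matrix}

\begin{cor}
Let the columns of $Z=\Sigma^{1/2}X$ be $L\ge1$ independent Gaussian observations with any covariance $\Sigma\succeq0$. Here $L>M$ is allowed. For $\kappa>0$, define $t_\pm\in(0,\infty]$ by
\[
\Tr\,\Sigma(\Sigma+t_\pm I)^{-1}+\kappa/t_\pm=L\pm1/\beta .
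\]
Then
\[
(I+\Sigma/t_+)^{-1}\ \preceq\ \E\,(I+ZZ^*/\kappa)^{-1}\ \preceq\ (I+\Sigma/t_-)^{-1}.
\]
\end{cor}

\begin{IEEEproof}
We may take $\Sigma=D$, and then all three matrices are diagonal. Apply (\ref{eq:sandwich}) to $D_m=D\oplus(\kappa/m)I_m$ with $m>L$. Let $X_m$ be $X$ with $m$ further Gaussian rows. As $m\to\infty$, we have $X_m^*D_mX_m\to Z^*Z+\kappa I$ almost surely. By bounded convergence, for $k\le M$,
\[
1-p_k\ \longrightarrow\ 1-\E\big[Z(Z^*Z+\kappa I)^{-1}Z^*\big]_{kk}=\E\big[(I+ZZ^*/\kappa)^{-1}\big]_{kk}.
\]
The degrees of freedom of $D_m+tI$ tend to $n(t)+\kappa/t$, which is strictly decreasing in $t$. So the two loadings in (\ref{eq:sandwich}) tend to $t_\pm$.
\end{IEEEproof}

The outer matrices are the usual Mar\v{c}enko--Pastur deterministic equivalents for the sample sizes $L\pm1/\beta$.

\subsection{Lyapunov exponents}

Let $\chi_1\ge\dots\ge\chi_M$ be the Lyapunov exponents of a product of independent real Gaussian $M\times M$ matrices whose columns have covariance $D\succ0$. Newman's formula \cite{New}, \cite[Section 2]{Kar} reads $2(\chi_1+\dots+\chi_L)=\E\log\det X^*DX$. Writing $X=\Phi(X^*X)^{1/2}$, this equals
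\[
\E\,\Tr\log(\Phi^*D\Phi)+\sum_{j=0}^{L-1}\Big(\log2+\psi\Big(\frac{M-j}2\Big)\Big),
\]
where $\psi$ is the digamma function. Theorem \ref{thm:exact} with $f=\log$ therefore gives all the exponents. Forrester \cite{For} found all of them for complex matrices, and Kargin \cite{Kar} found $\chi_1$ for real ones.

\subsection{Related research}

\subsubsection{Exact formulas}
For complex data, Tucci and Wang \cite{TW} made the polynomial case of \cite{MTS} more explicit. The joint law of the eigenvalues of $\Phi^*D\Phi$ was described in \cite{Met,Ols,Far}. For real data, that law is an integral over interlacing arrays, whose dimension grows with $M$ \cite{Ner}.

The closest real formulas known to us concern other ensembles. Recher, Kieburg, Guhr and Zirnbauer \cite{RKGZ} obtained a double integral for the eigenvalue density of a correlated Wishart matrix, which offers another route to $\E\log\det X^*DX$. The correlated Jacobi ensemble is treated in \cite{WWKK}. From this supersymmetry method we borrow the idea of writing a reciprocal determinant as a Gaussian integral over two real vectors. We need no anticommuting variables.

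\subsubsection{Comparisons with loading}
LeJeune, Patil, Javadi, Baraniuk and Tibshirani \cite{LeJ} proved asymptotic equivalence with diagonal loading for wide classes of sketches. Finite--dimensional approximations appear in \cite{DLLM,DR,CM}. These papers also cover non--Gaussian matrices, which we do not. Epperly and Webber \cite{EW} found sharp worst--case bounds for $\mathcal E_L$, whereas Corollary \ref{cor:rate} brackets it for each spectrum.

For determinantal sampling with a random sample size, the average is exactly the inverse of a diagonal loading \cite{MDK}. Theorem \ref{thm:main} may also be viewed as a matrix analogue of Darroch's theorem \cite{Dar}, by which the mode of a sum of independent Bernoulli variables is within one of its mean.

\section{Basic Properties}\label{sec:basic}

The first two facts below are in \cite{MTS} for complex data, and the proofs are the same for real data.

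First, $U\Phi$ has the law of $\Phi$ for every unitary $U$. Hence
\begin{equation}\label{eq:equiv}
\fcov_L(UKU^*)=U\,\fcov_L(K)\,U^*.
\end{equation}
Taking for $U$ a diagonal matrix of signs shows that $\fcov_L(D)$ is diagonal. Taking a permutation shows that equal $d_k$ give equal entries.

Second, we may realize $\Phi$ as $X(X^*X)^{-1/2}$. Then
\begin{equation}\label{eq:R}
R:=\Phi(\Phi^*D\Phi)^{-1}\Phi^*=X(X^*DX)^{-1}X^*,\qquad P=D^{1/2}RD^{1/2}.
\end{equation}

Third, let $B$ be a real diagonal matrix of rank $b$. Then $X^*BX$, and hence $\Phi^*B\Phi$, has rank $\min(L,b)$ almost surely. Indeed, the leading minor of that order is a polynomial in the real coordinates of $X$. It is nonzero when the first columns of $X$ are suitable coordinate vectors.

\section{A Functional Equation}

In this section $D$ is positive definite and $L<M$. Then $0<P_{kk}<1$ almost surely, so $0<p_k<1$ and $0<\tau_k<\infty$. We use rotation invariance to relate the first moments of $P$ to its second moments.

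\begin{lemma}\label{lem:feq}
Fix $k$. For $j\ne k$ put
\[
\sigma_j=\frac{d_j}{d_j+\tau_k},\qquad C_j=\Cov(P_{jj},P_{kk})+\Big(\frac2\beta-1\Big)\E|P_{jk}|^2 .
\]
Then
\begin{equation}\label{eq:feq}
p_k(1-p_k)(\sigma_j-p_j)=(\sigma_j-p_k)\,C_j .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $J=E_{jk}-E_{kj}$, where the $E_{jk}$ are matrix units. Differentiate (\ref{eq:equiv}) at $t=0$, with $K=D$, $f(x)=1/x$ and $U=e^{tJ}$. This is allowed because the compressed matrices are bounded below by $d_{\min}I$. We get
\[
-\E\big[R\,[J,D]\,R\big]=[J,\E R],\qquad [J,D]=(d_k-d_j)(E_{jk}+E_{kj}).
\]
The $(j,k)$ entry of this identity is
\[
(d_j-d_k)\,\E\big[R_{jj}R_{kk}+R_{jk}^2\big]=\lambda_k-\lambda_j .
\]
If $\beta=2$, multiplying row $j$ of $\Phi$ by $\ii$ changes the sign of $R_{jk}^2$, so its mean vanishes. In both cases, therefore, $\E R_{jk}^2=(2/\beta-1)\E|R_{jk}|^2$. Multiply by $d_jd_k$ and subtract $(d_j-d_k)p_jp_k$ to obtain
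\[
(d_j-d_k)\,C_j=d_jp_k(1-p_j)-d_kp_j(1-p_k).
\]
Now substitute $d_j=\tau_k\sigma_j/(1-\sigma_j)$ and $d_k=\tau_kp_k/(1-p_k)$, and multiply by $(1-\sigma_j)(1-p_k)/\tau_k$.
\end{IEEEproof}

\section{Exact Formula for $\fcov$}\label{sec:exact}

Let $\mathcal U=\C\setminus(-\infty,0]$. For $z\in\mathcal U^M$ and $r>0$ put
\[
Q(r)=\prod_{j=1}^M(1+z_jr),\qquad \sqrt{Q(r)}=\prod_{j=1}^M\sqrt{1+z_jr},
\]
using principal square roots. Let $e_m^{(i,j,\dots)}$ be the elementary symmetric polynomial of degree $m$ in the entries of $z$ other than $z_i,z_j,\dots$. It is zero for $m<0$.

For $\beta=1$ and $L\ge2$, define
\begin{align}
c_{ij}&=\frac18\int_0^\infty\!\!\int_0^\infty\frac{|r-s|\,(rs)^{(L-3)/2}\,dr\,ds}{(1+z_ir)(1+z_js)\sqrt{Q(r)}\sqrt{Q(s)}},\label{eq:cij}\\
\Lambda_k(z)&=2\sum_{i\ne k}c_{ik}\,z_i\,e_{L-2}^{(i,k)}+\sum_{\substack{i,j\ne k\\ i\ne j}}c_{ij}\,z_iz_j\,e_{L-3}^{(i,j,k)},\label{eq:Lreal}
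\end{align}
where the last sum is over ordered pairs. For $\beta=1$ and $L=1$, define
\begin{equation}\label{eq:Lone}
\Lambda_k(z)=\frac12\int_0^\infty\frac{dr}{(1+z_kr)\sqrt{Q(r)}} .
\end{equation}
For $\beta=2$, define
\begin{equation}\label{eq:Lcomplex}
c_i=\int_0^\infty\frac{r^{L-1}\,dr}{(1+z_ir)Q(r)},\qquad \Lambda_k(z)=c_k\,e_{L-1}^{(k)}+\sum_{i\ne k}c_i\,z_i\,e_{L-2}^{(i,k)} .
\end{equation}

On a compact subset of $\mathcal U^M$ we have $|1+z_jr|\ge c(1+r)$ for some $c>0$. Also $|r-s|\le(1+r)(1+s)$ and $L\le M$. Hence all these integrals converge absolutely and locally uniformly, and $\Lambda_k$ is holomorphic on $\mathcal U^M$. For $z\in[0,\infty)^M$ the same formulas define $\Lambda_k(z)\in[0,\infty]$, with $0\cdot\infty=0$.

\begin{prop}\label{prop:inv}
If $D\succeq0$ has rank at least $L$, then $\lambda_k=\Lambda_k(d_1,\dots,d_M)$ for every $k$.
\end{prop}

\begin{IEEEproof}
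Let $z=(d_1,\dots,d_M)$ and $W=X^*DX$. For a set $S$ of $L$ indices, let $X_S$ be the square matrix formed by those rows of $X$, and put $d_S=\prod_{i\in S}d_i$. The Cauchy--Binet formula gives $\det W=\sum_Sd_S|\det X_S|^2$. By (\ref{eq:R}), $R_{kk}=\partial\log\det W/\partial d_k$. Therefore
\begin{equation}\label{eq:CB}
\lambda_k=\sum_{S\ni k}d_{S\setminus\{k\}}\,J_S,\qquad J_S=\E\,\frac{|\det X_S|^2}{\det W}.
\end{equation}
All integrands below are nonnegative, so integrations may be exchanged.

Let $\beta=1$ and $L\ge2$. We have
\[
\frac1{\det W}=(2\pi)^{-L}\int_{\R^{L\times2}}\exp\big(-\tfrac12\Tr\, Y^*WY\big)\,dY .
\]
Let $r,s$ be the eigenvalues of $Y^*Y$. The law of $X$ and the value of $|\det X_S|$ are unchanged by right multiplication by an orthogonal matrix. So for fixed $Y$ we may replace $YY^*$ by $\diag(r,s,0,\dots,0)$. The exponential then becomes
\[
\prod_{i=1}^M\exp\big(-\tfrac12d_i(rX_{i1}^2+sX_{i2}^2)\big).
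\]
This weight has mean $(Q(r)Q(s))^{-1/2}$. Under the weighted and normalized law, the entries of $X$ remain independent and centered. In row $i$, the first two variances are $(1+d_ir)^{-1}$ and $(1+d_is)^{-1}$, and the others are $1$.

For a matrix with independent centered entries, the mean square of the determinant is the permanent of the matrix of variances. Consequently
\begin{equation}\label{eq:perm}
\E\Big[|\det X_S|^2e^{-\frac12\Tr\, Y^*WY}\Big]=\frac{(L-2)!}{\sqrt{Q(r)Q(s)}}\sum_{\substack{i,j\in S\\ i\ne j}}\frac1{(1+d_ir)(1+d_js)} .
\end{equation}

For symmetric functions of $(r,s)$, the measure $(2\pi)^{-L}dY$ becomes
\begin{equation}\label{eq:jac}
\frac{|r-s|\,(rs)^{(L-3)/2}}{8\,(L-2)!}\,dr\,ds\quad\text{on }(0,\infty)^2 .
\end{equation}
Up to the constant, this is the Jacobian in the eigenvalue density of a $2\times2$ real Wishart matrix \cite[Section 3.2]{Muir}. The constant is fixed by requiring $e^{-(r+s)/2}$ to have integral $1$. Indeed, the substitution $r=a(1+x)$, $s=a(1-x)$ gives
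\[
\iint|r-s|(rs)^{\frac{L-3}2}e^{-\frac{r+s}2}dr\,ds=4\,\Gamma(L)\int_{-1}^1|x|(1-x^2)^{\frac{L-3}2}dx=8\,(L-2)! .
\]
Integrating (\ref{eq:perm}) against (\ref{eq:jac}) gives $J_S=\sum_{i,j\in S,\,i\neq j}c_{ij}$. Insert this in (\ref{eq:CB}), use $c_{ij}=c_{ji}$, and separate the pairs that contain $k$. The result is (\ref{eq:Lreal}).

If $\beta=1$ and $L=1$, the identity $1/W=\frac12\int_0^\infty e^{-rW/2}dr$ gives (\ref{eq:Lone}) directly.

If $\beta=2$, use $1/\det W=\pi^{-L}\int_{\C^L}e^{-y^*Wy}dy$. The image of $\pi^{-L}dy$ under $r=|y|^2$ is $r^{L-1}dr/(L-1)!$. The weight has mean $1/Q(r)$ and changes only the variances in the first column. The permanent is $(L-1)!\sum_{i\in S}(1+d_ir)^{-1}$. Thus $J_S=\sum_{i\in S}c_i$, and (\ref{eq:CB}) gives (\ref{eq:Lcomplex}).
\end{IEEEproof}

We now pass from $f(x)=1/x$ to all functions.

\begin{theorem}\label{thm:exact}
Let $\beta\in\{1,2\}$ and $1\le L\le M$. Let $d_1,\dots,d_M$ be arbitrary real numbers, and let $m_k$ be the multiplicity of $d_k$ among them. For $x\notin\{d_1,\dots,d_M\}$ put
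\[
\rho_k(x)=\frac1\pi\,\mathrm{Re}\,\Lambda_k\big(\ii(d_1-x),\dots,\ii(d_M-x)\big).
\]
Then $\rho_k$ is nonnegative and integrable. For every bounded Borel function $f$ on $[d_{\min},d_{\max}]$, the matrix $\fcov_L(D)$ is diagonal, with
\begin{equation}\label{eq:exact}
\big[\fcov_L(D)\big]_{kk}=\frac{(L+m_k-M)_+}{m_k}\,f(d_k)+\int_{d_{\min}}^{d_{\max}}f(x)\rho_k(x)\,dx .
\end{equation}
The sum of (\ref{eq:exact}) over $k$ equals $\E\,\Tr f(\Phi^*D\Phi)$.
\end{theorem}

\begin{IEEEproof}
By the spectral theorem, $[\fcov_L(D)]_{kk}=\int f\,d\nu_k$ for a finite positive measure $\nu_k$ on $[d_{\min},d_{\max}]$. We identify $\nu_k$.

Let $Z=\diag(z_1,\dots,z_M)$ with $\mathrm{Re}\,z_j\ge\delta>0$. Then $\|(\Phi^*Z\Phi)^{-1}\|\le1/\delta$. Hence $\E[\Phi(\Phi^*Z\Phi)^{-1}\Phi^*]_{kk}$ is holomorphic on the product of the open right half--planes. By Proposition \ref{prop:inv} it agrees with $\Lambda_k$ on $(0,\infty)^M$, and so it agrees on the whole product. Take $z_j=\epsilon+\ii(d_j-x)$ and take real parts:
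\[
\frac1\pi\int\frac{\epsilon\,d\nu_k(t)}{\epsilon^2+(t-x)^2}=\frac1\pi\,\mathrm{Re}\,\Lambda_k\big(\epsilon+\ii(d_1-x),\dots,\epsilon+\ii(d_M-x)\big).
\]
As $\epsilon\downarrow0$, the left side, viewed as a density in $x$, converges weakly to $\nu_k$. Nonzero imaginary numbers lie in $\mathcal U$. So the right side converges to $\rho_k(x)$ locally uniformly off $\{d_1,\dots,d_M\}$. Thus $\nu_k$ has density $\rho_k$ off this finite set.

It remains to find the atoms. Let $a$ be an eigenvalue of $D$ of multiplicity $m$. Then $\nu_k(\{a\})=\E\,\Pi_{kk}$, where $\Pi$ is the projection onto $\Phi\ker(\Phi^*(D-aI)\Phi)$. By Section \ref{sec:basic}, this space has dimension $(L+m-M)_+$ almost surely. It contains $\mathrm{ran}\,\Phi\cap\ker(D-aI)$, whose dimension is at least as large, so the two spaces coincide. Therefore $\Pi_{kk}=0$ unless $d_k=a$. The remaining $m$ diagonal entries have equal means by symmetry, and their sum is $(L+m-M)_+$.
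\end{IEEEproof}

\subsection{Application to $\invcov$ for complex data}

Let $\beta=2$ and $D\succ0$. Take independent variables $T_j$ with $\mathbb P(T_j\le r)=d_jr/(1+d_jr)$. The probability that the $L$ smallest have index set $S$ is
\[
\sum_{i\in S}\int_0^\infty\frac{d_i}{(1+d_ir)^2}\prod_{j\in S\setminus\{i\}}\frac{d_jr}{1+d_jr}\prod_{j\notin S}\frac1{1+d_jr}\,dr=d_S\sum_{i\in S}c_i .
\]
By (\ref{eq:CB}), $d_k\lambda_k$ is exactly the probability that $T_k$ is among the $L$ smallest. This is the inclusion probability in Ros\'en's Pareto sampling \cite{Ros}. The complex estimate can therefore be simulated by sorting $M$ scalars.

\subsection{Small dimension example}

Take $D=\diag(d_1,d_2,0,0)$ and $L=1$, the example of \cite{MTS}, but with real data. Formula (\ref{eq:Lone}) gives
\[
\lambda_1=\frac1{d_1+\sqrt{d_1d_2}},\qquad\lambda_2=\frac1{d_2+\sqrt{d_1d_2}},\qquad\lambda_3=\lambda_4=\infty .
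\]
On the range of $D$, the effective loading is exactly $\tau(1)=\sqrt{d_1d_2}$. For complex data, $\lambda_3$ is finite and equals $(\log d_1-\log d_2)/(d_1-d_2)$. The two fields can thus behave quite differently.

\section{Non--Asymptotic Results}\label{sec:bounds}

To use (\ref{eq:feq}) we need to control the covariances in it. They can have either sign. The next lemma shows that a bound on one side holds for every spectrum, and this will be enough.

\begin{lemma}\label{lem:cov}
If $D\succ0$ and $j\ne k$, then
\[
\Cov(P_{jj},P_{kk})+\frac1\beta\,\E|P_{jk}|^2\ \ge\ 0 .
\]
\end{lemma}

\begin{IEEEproof}
It suffices to prove this for $P^\epsilon=D^{1/2}X(X^*DX+\epsilon I)^{-1}X^*D^{1/2}$. Indeed, $0\preceq P^\epsilon\preceq I$ and $P^\epsilon\to P$ almost surely as $\epsilon\downarrow0$. We fix $\epsilon>0$ and drop it from the notation.

\emph{Step 1: reduction to a $2\times2$ matrix.} Let $x_i$ be the rows of $X$, and let $Y$ be the $2\times L$ matrix with rows $x_j,x_k$. Put
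\[
G=Y\Big(\epsilon I+\sum_{i\ne j,k}d_ix_i^*x_i\Big)^{-1}Y^*,\qquad\Delta=\diag(d_j,d_k).
\]
By the Woodbury identity, the $\{j,k\}$ block of $P$ is $I-(I+\Delta^{1/2}G\Delta^{1/2})^{-1}$.

The law of $G$ is invariant under unitary conjugation. Conditionally on its eigenvalues $g_1\ge g_2\ge0$, we may therefore write
\[
G_{11}=ug_1+(1-u)g_2,\quad G_{22}=(1-u)g_1+ug_2,\quad|G_{12}|^2=u(1-u)(g_1-g_2)^2,
\]
where $u$ has the $\mathrm{Beta}(\beta/2,\beta/2)$ law. We write $\E_u$ for this conditional expectation. Put
\[
A=(1+d_jg_1)(1+d_kg_2),\qquad B=(1+d_jg_2)(1+d_kg_1),\qquad w=\frac{Au}{Au+B(1-u)} .
\]
Then $\det(I+\Delta^{1/2}G\Delta^{1/2})=Au+B(1-u)$. Let $\varphi_i(t)=d_it/(1+d_it)$ and $\delta_i=\varphi_i(g_1)-\varphi_i(g_2)$. Inverting the $2\times2$ matrix gives
\begin{equation}\label{eq:block}
P_{jj}=\varphi_j(g_2)+w\,\delta_j,\qquad P_{kk}=\varphi_k(g_2)+(1-w)\,\delta_k,\qquad|P_{jk}|^2=w(1-w)\,\delta_j\delta_k .
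\end{equation}

For $t\ge0$ define
\[
\Xi_t=\big(P_{jj}-\varphi_j(t)\big)\big(P_{kk}-\varphi_k(t)\big)+\frac1\beta|P_{jk}|^2 .
\]
We claim that $\E_u\Xi_t\ge0$ for all $g_1,g_2$ and $t$. This proves the lemma: choose the deterministic $t$ for which $\varphi_k(t)=\E P_{kk}$, and then $\E\,\Xi_t$ is the quantity to be bounded.

\emph{Step 2: elimination of $t$.} If $t\notin(g_2,g_1)$, the two factors in $\Xi_t$ cannot have opposite signs, by (\ref{eq:block}). The claim is then clear. Otherwise, put $\alpha_i=(\varphi_i(t)-\varphi_i(g_2))/\delta_i\in(0,1)$. Then
\begin{align*}
\frac{\Xi_t}{\delta_j\delta_k}&=(w-\alpha_j)(1-w-\alpha_k)+\frac1\beta w(1-w)\\
&=\Big(1+\frac1\beta\Big)w(1-w)-w\,\alpha_k(1-\alpha_j)-(1-w)\,\alpha_j(1-\alpha_k).
\end{align*}
Let $q=\sqrt{A/B}$. Since
\[
\frac{\alpha_i}{1-\alpha_i}=\frac{t-g_2}{g_1-t}\cdot\frac{1+d_ig_1}{1+d_ig_2},
\]
we have $\alpha_j(1-\alpha_k)=q^2\alpha_k(1-\alpha_j)$. The Cauchy--Schwarz inequality gives
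\[
(1+q)\sqrt{\alpha_k(1-\alpha_j)}=\sqrt{\alpha_k(1-\alpha_j)}+\sqrt{(1-\alpha_k)\alpha_j}\le1 .
\]
Put $y=q^2u+1-u$. Then $w(1-w)=q^2u(1-u)/y^2$ and $w+q^2(1-w)=q^2/y$. The claim thus follows from
\begin{equation}\label{eq:scalar}
\Big(1+\frac1\beta\Big)\,\E_u\frac{u(1-u)}{y^2}\ \ge\ \frac1{(1+q)^2}\,\E_u\frac1y\qquad(q>0).
\end{equation}

\emph{Step 3: proof of (\ref{eq:scalar}).} For $\beta=1$ we use the classical integral
\[
\E_u\log\big(Au+B(1-u)\big)=2\log\frac{\sqrt A+\sqrt B}2 .
\]
Apply $\partial_A+\partial_B$ and $-\partial_A\partial_B$ at $(A,B)=(q^2,1)$. This gives
\[
\E_u\frac1y=\frac1q,\qquad\E_u\frac{u(1-u)}{y^2}=\frac1{2q(1+q)^2},
\]
so (\ref{eq:scalar}) is an equality.

For $\beta=2$, the variable $u$ is uniform. With $v=|\log q|>0$, direct integration gives
\[
\E_u\frac1y=\frac v{q\sinh v},\qquad\E_u\frac{u(1-u)}{y^2}=\frac{v\cosh v-\sinh v}{2q^2\sinh^3v}.
\]
Since $(1+q)^2=2q(1+\cosh v)$, the inequality (\ref{eq:scalar}) becomes
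\[
v(\cosh v+2)\ge3\sinh v .
\]
This is the hyperbolic Cusa--Huygens inequality. It holds because the difference of the two sides is $\sum_{m\ge2}(2m-2)v^{2m+1}/(2m+1)!$. The case $q=1$ follows by continuity.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $\beta\in\{1,2\}$, and let $D\succeq0$ have rank at least $L$. For every $k$,
\begin{equation}\label{eq:main}
\frac1{d_k+\tau(L-1/\beta)}\ \le\ \lambda_k\ \le\ \frac1{d_k+\tau(L+1/\beta)} .
\end{equation}
If $\beta=1$, $D\succ0$ and $L<M$, then in addition $d_j\ge d_k$ implies $\tau_j\ge\tau_k$.
\end{theorem}

\begin{IEEEproof}
If $L=M$, then $\lambda_k=1/d_k$ and (\ref{eq:main}) is clear. Let $L<M$, and suppose first that $D\succ0$. Fix $k$, and for $j\ne k$ put
\[
\eta_j=\E|P_{jk}|^2,\qquad\Gamma_j=\Cov(P_{jj},P_{kk})+\eta_j/\beta .
\]
Both are nonnegative, the second by Lemma \ref{lem:cov}. In the notation of Lemma \ref{lem:feq}, $C_j=\Gamma_j-(1-1/\beta)\eta_j$.

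Since $P^2=P$,
\begin{equation}\label{eq:sum1}
\sum_{j\ne k}\eta_j=\E\big[P_{kk}-P_{kk}^2\big]\le p_k(1-p_k).
\end{equation}
Since $\Tr P=L$ is constant, $\sum_{j\ne k}\Cov(P_{jj},P_{kk})=-\mathrm{Var}(P_{kk})\le0$. Hence
\begin{equation}\label{eq:sum2}
\sum_{j\ne k}\Gamma_j\le p_k(1-p_k)/\beta .
\end{equation}

Now sum (\ref{eq:feq}) over $j\ne k$. We have $\sum_{j\ne k}\sigma_j=n(\tau_k)-p_k$ and $\sum_{j\ne k}p_j=L-p_k$. Therefore
\[
p_k(1-p_k)\big(n(\tau_k)-L\big)=\sum_{j\ne k}(\sigma_j-p_k)\Big(\Gamma_j-\Big(1-\frac1\beta\Big)\eta_j\Big).
\]
Each factor $\sigma_j-p_k$ lies between $-p_k$ and $1-p_k$. By (\ref{eq:sum1}) and (\ref{eq:sum2}),
\[
-\frac{p_k}\beta-\Big(1-\frac1\beta\Big)(1-p_k)\ \le\ n(\tau_k)-L\ \le\ \frac{1-p_k}\beta+\Big(1-\frac1\beta\Big)p_k .
\]
As $0\le1-1/\beta\le1/\beta$, this gives $|n(\tau_k)-L|\le1/\beta$, which is (\ref{eq:main}).

If $\beta=1$, then $C_j=\Gamma_j\ge0$. When $d_j\ge d_k$ we have $\sigma_j\ge p_k$, so (\ref{eq:feq}) gives $\sigma_j\ge p_j$. This says that $\tau_j\ge\tau_k$.

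Finally, let $D$ be singular, apply (\ref{eq:main}) to $D+\epsilon I$, and let $\epsilon\downarrow0$. The middle term tends to $\lambda_k$ by monotone convergence. The degrees of freedom converge pointwise to $n$, which is a strictly decreasing bijection from $(0,\infty)$ onto $(0,N)$. Hence the loadings converge to $\tau(L\pm1/\beta)$, including the cases where this is $0$ or $\infty$.
\end{IEEEproof}

\begin{prop}
For $\beta=1$ and each $L\ge2$, neither $L-1$ nor $L+1$ in (\ref{eq:main}) can be replaced by a number closer to $L$. For $\beta=2$, the pair $L\pm\frac12$ cannot be replaced by $L\pm\frac18$ for all $L$.
\end{prop}

\begin{IEEEproof}
We use a standard fact \cite[Section 3.2]{Muir}. If $H$ is a real standard Gaussian $m\times L$ matrix with $m\geq L$, and $x$ is an independent standard Gaussian row, then $\xi=x(H^*H)^{-1}x^*$ has the law of a ratio $\chi^2_L/\chi^2_{m-L+1}$ of independent variables.

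For $D=\diag(I_{L+1},0)$ we get $\lambda_{L+2}=\E\,\xi$ with $m=L+1$, and this mean is infinite. On the other hand, $1/\tau(\ell)$ is finite for every $\ell<L+1$. So $L+1$ cannot be lowered. By monotone convergence, nearby positive definite matrices show the same.

For $D=\diag(d,I_m)$ with $m\ge L$, we have $p_1=\E[d\xi/(1+d\xi)]$. As $d\to\infty$, $p_1\to1$ and
\[
\tau_1=\frac{d(1-p_1)}{p_1}\ \longrightarrow\ \E\,\xi^{-1}=\frac{m-L+1}{L-2},
\]
where the limit is infinite if $L=2$. Thus
\[
n(\tau_1)=p_1+\frac m{1+\tau_1}\ \longrightarrow\ 1+\frac{m(L-2)}{m-1}.
\]
This tends to $L-1$ as $m\to\infty$, so $L-1$ cannot be raised.

For $\beta=2$, take $L=1$ and $D=\diag(1,0.01,0)$. By (\ref{eq:Lcomplex}), $\lambda_3=(\log100)/0.99=4.651\ldots$. Then $n(\tau_3)=n(1/\lambda_3)=0.867\ldots<7/8$.
\end{IEEEproof}

\section{Comments}

Theorem \ref{thm:main} bears on the question in \cite{MTS} of how to choose $L$. Up to one degree of freedom, choosing $L$ is the same as choosing a loading $\tau$, with $L=n(\tau)$. Whenever $V$ is large, Corollary \ref{cor:rel} shows that $\invcov_L(K)^{-1}$ is within a factor $1+O(1/V)$ of $K+\tau(L)I$.

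The real constant in Theorem \ref{thm:main} is optimal. We have not found the optimal complex constant, which lies between $1/8$ and $1/2$. Our proofs rely on exact rotation invariance, and they do not apply to sparse or discrete sketches.

\end{document}
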